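\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}[runin]{\normalsize\bfseries}{\thesubsection}{0.5em}{}
\numberwithin{equation}{section}
\newcommand{\PAR}[1]{\subsection{#1.}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PAi}{\PA_{=}}
\newcommand{\PAo}{\PA_{\leq}}
\newcommand{\PAc}{\PA_{\equiv}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\num}[1]{\overline{#1}}

\begin{document}

\title{On Proof Skeletons and Kreisel's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kreisel's conjecture says that Peano arithmetic proves $\forall x\,\phi(x)$
whenever it proves all numerical instances of $\phi$ in a bounded number of
lines. The counterexamples known to us change the language or the theory, or add
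axioms which are not given by a schema. We show that none of this is necessary.
In the usual identity schema $x \doteq y \to t(x) \doteq t(y)$ we replace identity
by order, or by congruence modulo a variable. Both resulting systems are given by
finitely many schemata in the language $0,S,+,\cdot$, and both have exactly the
theorems of Peano arithmetic. Our main result is that the conjecture is false for
both. In fact, numerical instances of a formula have proofs with boundedly many
lines exactly when they are all provable in one fragment $\IS{j}$. We do not
decide the conjecture for the identity schema itself.
\end{abstract}

\section{Introduction}\label{sc:intro}

Write $\vdash_k$ for provability in at most $k$ lines. Kreisel's conjecture
\cite[Problem 34]{Fri75} asserts of Peano arithmetic that for every formula
$\phi(x)$ and every $k$
\begin{equation}\label{eq:KC}
\mbox{if }\ \vdash_k \phi(\num n)\ \mbox{ for all $n$, then }\
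\vdash \forall x\,\phi(x)\,.
\end{equation}
The number of lines depends on the axioms and rules. Thus \eqref{eq:KC} is a
property of a formal system, and not of its set of theorems.

Parikh \cite{Par73} proved \eqref{eq:KC} when addition and multiplication are
predicates, and Miyatake \cite{Miy80} when only multiplication is. It holds for
finitely axiomatized theories \cite{KP88}, for calculi without a schema of
universal instantiation \cite{Far92}, and for arithmetic based on the least number
principle and finitely many identity axioms \cite{BP93,Hru09}. Such results rest
on an analysis of the terms which can fill a proof of a given form. The analysis
has limits. Buss \cite{Bus91} showed that the terms in a sequent proof with a
given number of lines admit no computable bound. Voda and Komara \cite{VK95}
showed the same for Herbrand skeletons of any fixed size in logic with identity.

The absence of a bound does not refute \eqref{eq:KC}. The construction in
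\cite{VK95} uses terms called tables to make a formula solvable exactly when
$q = nm$. That formula has antecedents such as $0 \doteq S0$, and its solutions
give no proof that $\num n \cdot \num m \doteq \num q$. Proofs of these sentences
with boundedly many lines are what is missing. It goes back to Richardson
\cite{Ric74} and Yukami \cite{Yuk84} that true sums of numerals have such proofs,
and that the same for products would refute the conjecture through Matiyasevich's
theorem. One can of course take all true products as axioms, but the system is
then no longer given by finitely many schemata. The closest earlier work is by
Hrube\v{s} \cite{Hru07}. He refuted \eqref{eq:KC} for a theory of the integers,
and for Peano arithmetic with one more symbol, for instance subtraction or an
uninterpreted function symbol.

We refute the conjecture for two axiomatizations of Peano arithmetic by finitely
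many schemata in its own language. Apart from logic and induction, each has one of
the schemata
\[
x \leq y \to t(x) \leq t(y)\,, \qquad\qquad
x \equiv y \ (\mathrm{mod}\ p) \to t(x) \equiv t(y) \ (\mathrm{mod}\ p)
\]
in the place of the identity schema. The new point is that a table, which is known
to determine a product as a term, also determines it as a function, once the
functions involved are known to preserve order or congruences. We also find what
holds in these systems instead of \eqref{eq:KC}: for the numerical instances of a
formula, a bound on the number of lines is equivalent to a bound on the complexity
of induction. The system with the identity schema alone, discussed in
\cite{Hru09}, is not covered by our theorems. For it we obtain only a conditional
result (Par.~\ref{par:disc}).

Section~\ref{sc:not} fixes the systems and Sect.~\ref{sc:sk} introduces proof
skeletons. Section~\ref{sc:kc} derives the theorems from a Main lemma on
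multiplication. Section~\ref{sc:tab} constructs the terms needed for that lemma,
and Sect.~\ref{sc:main} proves it.

\section{Notation and Logical Background}\label{sc:not}

\PAR{Language of arithmetic}
The language $L$ has the function symbols $0$, $S$, $+$, $\cdot$ and the identity
predicate $\doteq$. Formulas are built with $\neg$, $\to$, $\forall$, and the
other logical signs are abbreviations. The {\em numeral\/} $\num n$ is $S^n0$. We
write $\phi[x/t]$ for substitution, or simply $\phi(t)$ when $x$ is understood.
For terms $a$, $b$, $p$ we abbreviate
\[
a \leq b \ \mbox{ for }\ \exists w\,(w + a \doteq b)\,, \qquad
a \equiv_p b \ \mbox{ for }\
\exists w\,\exists w'\,(a + p\cdot w \doteq b + p\cdot w')\,,
\]
where $w$, $w'$ are distinct variables not occurring in $a$, $b$, $p$.

\PAR{Three systems}\label{par:sys}
We use the Hilbert calculus of \cite{Men64}. It has three propositional schemata,
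the schemata
\[
\forall x\,\phi \to \phi[x/t] \quad (\mbox{$t$ free for $x$ in $\phi$})\,, \qquad
\forall x\,(\phi \to \psi) \to (\phi \to \forall x\,\psi) \quad
(\mbox{$x$ not free in $\phi$})\,,
\]
and the rules of modus ponens and generalization. To get $\PA$ we add finitely
many sentences, namely the identity axioms for $L$ and the axioms of Robinson's
arithmetic, and the schema of induction
\[
\phi(0) \to \bigl(\forall x\,(\phi(x) \to \phi(Sx)) \to \forall x\,\phi(x)\bigr)\,.
\]
The systems $\PAi$, $\PAo$, $\PAc$ have in addition the {\em identity}, the
{\em order}, and the {\em congruence\/} schema respectively:
\[
x \doteq y \to t(x) \doteq t(y)\,, \qquad
x \leq y \to t(x) \leq t(y)\,, \qquad
x \equiv_p y \to t(x) \equiv_p t(y)\,.
\]
Here $x$, $y$, $p$ are variables and $t(v)$ is any term, possibly with further
variables. As usual, $\IS{j}$ is $\PA$ with induction restricted to $\Sigma_j$
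formulas. By induction on $t$, every instance of the three schemata is provable in
$\IS{1}$. Hence all three systems have the theorems of $\PA$.

\PAR{Bounded provability}\label{par:bd}
A set of formulas is {\em boundedly provable\/} in a system if there is one $k$
such that each of its members has a proof with at most $k$ lines. Instantiating a
fixed theorem by terms, after renaming the variables of its proof if necessary,
costs a fixed number of lines. So does detaching its premises. We use this without
comment.

For instance, the instances of the identity schema are boundedly provable in
$\PAo$, by two uses of the order schema and antisymmetry. They are boundedly
provable in $\PAc$ by putting $p = 0$. Both derivations remain valid when new
function symbols are admitted in the schemata.

\PAR{Results used}\label{par:used}
Apart from the theorems of G\"odel we need two classical facts.
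\begin{itemize}
\item[(a)]
Matiyasevich's theorem \cite{Mat70} is provable in $\PA$ \cite{GD82,HP93}. That
is, for every $\Sigma_1$ formula $\theta(\vec x)$ we have
$\PA \vdash \theta(\vec x) \leftrightarrow \exists \vec y\,D(\vec x,\vec y)$ for
some conjunction $D$ of formulas $a + b \doteq c$ and $a \cdot b \doteq c$ in
which $a$, $b$, $c$ are variables or numerals.
\item[(b)]
$\PA$ proves uniform reflection for each $\IS{j}$ \cite{KL68,HP93}. That is, for
every $j$ and every formula $\phi(\vec x)$ we have
$\PA \vdash \mathit{Pr}_{j,\phi}(\vec x) \to \phi(\vec x)$. Here
$\mathit{Pr}_{j,\phi}$ is the usual $\Sigma_1$ formula saying that $\IS{j}$ proves
the instance of $\phi$ at the numerals of $\vec x$.
\end{itemize}

\section{Proof Skeletons}\label{sc:sk}

The unknowns of a Herbrand skeleton stand for closed terms. For proofs with
induction we need unknowns which stand for terms with variables.

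\PAR{Unknowns and solutions}
We extend $L$ by finitely many new function symbols, possibly constants, and call
them {\em unknowns}. An {\em assignment\/} $\sigma$ gives to each $r$-ary unknown
$F$ a term $\sigma F$ of $L$ with variables among $v_1,\ldots,v_r$. It acts on
terms and formulas by
\[
\sigma\bigl(F(a_1,\ldots,a_r)\bigr) = (\sigma F)[v_1/\sigma a_1,\ldots,v_r/\sigma a_r]\,,
\]
and it leaves all other symbols unchanged. It is a {\em solution\/} of a set $E$
of equations if for each $a \doteq b$ in $E$ the terms $\sigma a$ and $\sigma b$
are the same, symbol for symbol.

\PAR{Skeletons}\label{par:skel}
Let $P$ be $\PAo$ or $\PAc$, and let $E$ be a finite set of equations. Denote by
$P(E)$ the system $P$ with all schemata extended to the language with unknowns,
and with the universal closures of the equations of $E$ as new axioms. A
{\em skeleton of a sentence $\psi$ over $E$\/} is a proof of $\psi$ in $P(E)$.

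We will obtain skeletons from the completeness theorem. By Par.~\ref{par:bd},
$P(E)$ proves the identity axioms for the unknowns. So it suffices to verify
$\psi$ in the models of $P(E)$ in which $\doteq$ is equality. Such a model is a
model of $\PA$ with additional functions. These functions satisfy $E$, and
induction holds for formulas which mention them. For $P = \PAo$ they are
non-decreasing in each argument. For $P = \PAc$ they preserve, in each argument,
congruence modulo every element of the model.

\PAR{Lemma}\label{cl:transfer}
{\em
If $\psi$ has a skeleton over $E$ in $P$, then the sentences $\sigma\psi$, where
$\sigma$ ranges over the solutions of $E$, are boundedly provable in $P$.
}

\begin{proof}
Apply $\sigma$ to every line of the skeleton. By induction on terms we have
$\sigma(a[x/t]) = (\sigma a)[x/\sigma t]$, and the variables of $\sigma a$ are
among those of $a$. Hence $\sigma(\phi[x/t]) = (\sigma\phi)[x/\sigma t]$, and all
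conditions on variables in the schemata are preserved. Instances of schemata and
rules therefore go to instances of the same schemata and rules. The finitely many
other axioms of $P$ do not change.

A new axiom $\forall x_1 \ldots \forall x_r\,(a \doteq b)$ goes to a sentence
$\forall x_1 \ldots \forall x_r\,(c \doteq c)$. This has a proof of $r+3$ lines
from the axiom $\forall x\,(x \doteq x)$. We insert these proofs. The total number
of lines does not depend on $\sigma$.
\end{proof}

\PAR{Example}\label{par:add}
This is the known argument for addition. Take a unary unknown $F$ and a constant
unknown $b$. From the equation $F(Sx) \doteq SF(x)$ we get by induction
\begin{equation}\label{eq:add}
F(0) + x \doteq F(x)\,.
\end{equation}
So $F(0) + b \doteq F(b)$ has a skeleton over this equation. Putting
$\sigma F = S^n v_1$ and $\sigma b = \num m$ gives a solution. By
Lemma~\ref{cl:transfer}, the sentences $\num n + \num m \doteq \num{n+m}$ are
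boundedly provable in $\PAo$ and in $\PAc$.

\section{Failure of Kreisel's Conjecture}\label{sc:kc}

Throughout this section $P$ is either of the systems $\PAo$ and $\PAc$.

\PAR{Main lemma}\label{cl:main}
{\em
The sentences $\num n \cdot \num m \doteq \num{nm}$, for all numbers $n$ and $m$,
are boundedly provable in $P$.
}

\begin{proof}[Proof outline]
We use a table of length $n$ in which two counters advance by steps $m_1$ and
$m_2$. One equation describes the effect of shifting the table by one place. It
mentions the steps and the total advances $nm_1$ and $nm_2$, but not $n$. With the
help of the order schema, or of the congruence schema, we derive that the total
advances are proportional to the steps. The choice $\{m_1,m_2\} = \{1,m\}$ then
gives the product. The proof is completed in Par.~\ref{par:proof}.
\end{proof}

\PAR{Lemma}\label{cl:sigma}
{\em
The true numerical instances of any fixed $\Sigma_1$ formula $\theta(\vec x)$ are
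boundedly provable in $P$.
}

\begin{proof}
Take $D$ as in Par.~\ref{par:used}(a), with conjuncts $D_1,\ldots,D_r$. Fix a
proof of
\[
\forall \vec x\,\forall \vec y\,\bigl(D_1 \to (D_2 \to \cdots \to (D_r \to \theta)\cdots)\bigr)\,.
\]
If $\theta$ is true of some numbers, then there are values of $\vec y$ which make
$D$ true of them. Substitute the corresponding numerals. Each $D_i$ becomes a true
sum or a true product of numerals. We prove it by Example~\ref{par:add} or by the
Main lemma, and detach it.
\end{proof}

\PAR{Main theorem}\label{cl:KC}
{\em
Kreisel's conjecture is false for $\PAo$ and for $\PAc$. Moreover, for every
consistent recursively enumerable extension $U$ of $\PA$ there is an existential
formula $\phi(x)$ such that the sentences $\phi(\num n)$ are boundedly provable in
both systems, while $U$ does not prove $\forall x\,\phi(x)$.
}

\begin{proof}
Choose a primitive recursive axiomatization of $U$. The usual formalization of
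``$x$ does not code a proof of $0 \doteq S0$ in $U$'' is equivalent in $\PA$ to a
$\Sigma_1$ formula. By Par.~\ref{par:used}(a) it is equivalent to an existential
formula $\phi(x)$. All sentences $\phi(\num n)$ are true, and so they are
boundedly provable by Lemma~\ref{cl:sigma}. By the second incompleteness theorem,
$U$ does not prove $\forall x\,\phi(x)$. The case $U = \PA$ contradicts
\eqref{eq:KC}.
\end{proof}

We next determine all boundedly provable sets of numerical instances. One
direction is Parikh's bound on logical depth \cite{Par73} (see also
\cite{Kra89}). We include its proof to show that it covers our schemata.

\PAR{Lemma}\label{cl:parikh}
{\em
For every $k$ and every formula $\phi(\vec x)$ there is a $j$ such that each
numerical instance of $\phi$ with a proof of at most $k$ lines in $P$ is provable
in $\IS{j}$.
}

\begin{proof}
The {\em shape\/} of a formula is obtained by replacing all atomic subformulas by
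one constant and erasing the variables at the quantifiers. It is a first-order
term in that constant and the operations $\neg$, $\forall$, $\to$. Substitution of
terms does not change the shape of a formula.

Given a proof, take a shape variable for each line, and one for each formula
letter in each use of a schema. Write down the equations between shapes which the
axioms and rules demand. For example, an instantiation axiom has the shape
$(\forall X) \to X$, and an induction axiom has the shape
$X \to (\forall(X \to X) \to \forall X)$. The individual axioms and the instances
of the order or congruence schema have fixed shapes. Require also that the last
line has the shape of $\phi$. For given $k$ and $\phi$ only finitely many systems
of equations arise. Choose a most general unifier for each solvable one, and let
$h$ bound the depth of the shapes in these unifiers.

The shapes in the given proof are an instance of one of the unifiers. In each
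line, replace by $0 \doteq 0$ every subformula at whose position the unifier has a
variable. All occurrences of one formula letter are cut at the same positions, and
so are the matching formulas in each use of a rule. The cutting commutes with
substitution of terms, and it only removes occurrences of variables. It does not
affect the lines with fixed shapes. The result is thus a proof of the same
sentence in which all formulas have logical depth at most $h$. Its induction
formulas are logically equivalent to $\Sigma_{h+1}$ formulas, and its other axioms
are provable in $\IS{1}$. We take $j = h+1$.
\end{proof}

\PAR{Theorem}\label{cl:char}
{\em
A set of numerical instances of a formula $\phi(\vec x)$ is boundedly provable in
$P$ iff there is one $j$ such that all its members are provable in $\IS{j}$.
}

\begin{proof}
($\Rightarrow$): This is Lemma~\ref{cl:parikh}.

($\Leftarrow$): The corresponding instances of $\mathit{Pr}_{j,\phi}$ are true,
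and so they are boundedly provable by Lemma~\ref{cl:sigma}. We apply to them the
fixed theorem of Par.~\ref{par:used}(b).
\end{proof}

\PAR{Discussion}\label{par:disc}
Let $\theta(x)$ be a $\Sigma_1$ formula defining a non-recursive set, and take $k$
from Lemma~\ref{cl:sigma}. Then $P \vdash_k \theta(\num n)$ iff $\theta(\num n)$
is true. So for this one $k$ there is no computable bound, in terms of the
conclusion, on the size of a smallest proof with at most $k$ lines. This is the
analogue for $P$ of the result of \cite{VK95}.

The Main theorem has the following consequence for the identity schema.
\begin{quote}
\em If the inequalities $t(0) \leq t(S0)$, for all terms $t(v)$ with parameters,
are boundedly provable in $\PAi$, then Kreisel's conjecture is false for $\PAi$.
\end{quote}
Indeed, for the term $t(x + v\cdot w)$, with $w$ a new variable, the hypothesis
gives $t(x + 0\cdot w) \leq t(x + S0\cdot w)$. If $w + x \doteq y$, then two uses
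of the identity schema turn this into $t(x) \leq t(y)$. So the instances of the
order schema are boundedly provable in $\PAi$. Every set boundedly provable in
$\PAo$ is then boundedly provable in $\PAi$.

\section{Tables}\label{sc:tab}

In this section we define two sets of equations, $E_{\leq}$ and $E_{\equiv}$, and
construct their solutions. The arguments are purely syntactic, and $=$ between
terms means that they are the same term.

\PAR{The table equation}\label{par:table}
Let $g(\vec y,x,u,z)$ be a term of $L$, which we call the {\em cell}. The set
$E(g)$ has unary unknowns $M_1$, $M_2$, $K_1$, $K_2$ and an unknown $T$ with the
same arguments as $g$. It consists of the equations
\begin{gather}
M_j(Sx) \doteq SM_j(x)\,, \qquad K_j(Sx) \doteq SK_j(x) \qquad (j = 1,2)\,,
\label{eq:chains}\\
T\bigl(\vec y,M_1(x),M_2(u),g(\vec y,x,u,z)\bigr) \doteq
g\bigl(\vec y,K_1(x),K_2(u),T(\vec y,x,u,z)\bigr)\,.
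\label{eq:table}
\end{gather}
With a free pairing symbol in the place of $g$, equation \eqref{eq:table} is the
device used to encode multiplication in \cite{Gol81} and \cite{VK95}.

For numbers $n$, $m_1$, $m_2$ we define the {\em tables\/} $t_i(\vec y,x,u,z)$ by
\[
t_0 = z\,, \qquad t_{i+1} = g(\vec y,S^{im_1}x,S^{im_2}u,t_i)\,.
\]
The {\em $(n,m_1,m_2)$-assignment\/} sends $M_j(x)$ to $S^{m_j}x$, $K_j(x)$ to
$S^{nm_j}x$, and $T(\vec y,x,u,z)$ to $t_n$.

\PAR{Lemma}\label{cl:table}
{\em
The $(n,m_1,m_2)$-assignment is a solution of $E(g)$.
}

\begin{proof}
This is clear for \eqref{eq:chains}. Let $\rho$ be the simultaneous substitution
of $S^{m_1}x$, $S^{m_2}u$, $g(\vec y,x,u,z)$ for $x$, $u$, $z$. Then
$t_0\rho = t_1$. If $t_i\rho = t_{i+1}$, then
\[
t_{i+1}\rho = g(\vec y,S^{(i+1)m_1}x,S^{(i+1)m_2}u,t_{i+1}) = t_{i+2}\,.
\]
Hence both sides of \eqref{eq:table} become $t_{n+1}$.
\end{proof}

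\PAR{Equations for congruence}
We put $E_{\equiv} = E(g)$ for the cell
\[
g(y_1,y_2,x,u,z) = z\cdot z + (y_1\cdot x + y_2\cdot u)\,.
\]

\PAR{Equations for order}
Here we take the cell
\[
g(y,x,u,z) = S\bigl(z\cdot S(x + y\cdot u)\bigr)\,.
\]
The set $E_{\leq}$ has three further unknowns: a constant $d$, a unary $B$, and a
binary $R$. It consists of $E(g)$ and the equations
\begin{gather}
M_1(0) \doteq Sd\,, \label{eq:pos}\\
B\bigl(g(0,0,0,z)\bigr) \doteq g\bigl(0,0,0,B(z)\bigr)\,, \label{eq:B}\\
R\bigl(0,S\,T(0,0,0,z)\bigr) \doteq B\bigl(S\,R(S0,z)\bigr)\,. \label{eq:R}
\end{gather}
The last two equations will prevent $T$ from ignoring its argument $z$. Their
solution adapts to inequalities the trick of Yukami \cite{Yuk84}, by which one
substitution performs all the steps of a long chain of replacements.

\PAR{Lemma}\label{cl:solve}
{\em
For $m_1 \geq 1$ the $(n,m_1,m_2)$-assignment extends to a solution of $E_{\leq}$.
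}

\begin{proof}
We solve \eqref{eq:pos} by sending $d$ to $\num{m_1-1}$. For numbers $a$ and $j$
let $\langle a\rangle_j$ be the term $\num a$ if $a \leq j$, and the term $S^jv$
otherwise. Then
\begin{equation}\label{eq:min}
\langle a\rangle_j[v/0] = \num{\min(a,j)}\,, \qquad
\langle a\rangle_j[v/S0] = \num{\min(a,j+1)}\,.
\end{equation}
Define $c_j(v,z)$ to be the term $c_{j,n}$, where
\[
c_{j,0} = z\,, \qquad
c_{j,i+1} = g\bigl(0,\langle im_1\rangle_j,\langle im_2\rangle_j,c_{j,i}\bigr)\,.
\]
Put $w_j(z) = c_j(0,z)$. This is the table $t_n(0,0,0,z)$ with both counters cut
off at $j$. By \eqref{eq:min} we have $c_j(S0,z) = w_{j+1}(z)$.

The term $w_0(z)$ is the $n$-fold iterate of $g(0,0,0,z)$ in $z$. So we solve
\eqref{eq:B} by sending $B(z)$ to $w_0(z)$. For $h = n(m_1+m_2)$ we have
$w_{h+1}(z) = t_n(0,0,0,z)$. We send $R(v,z)$ to
\[
c_0\bigl(v,S\,c_1(v,S\,c_2(v,\ldots S\,c_h(v,z)\ldots))\bigr)\,.
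\]
Then both sides of \eqref{eq:R} become
$w_0(S\,w_1(S\,w_2(\ldots S\,w_{h+1}(z)\ldots)))$.
\end{proof}

\section{Proof of the Main Lemma}\label{sc:main}

We now reason inside a model of $\PAo(E_{\leq})$ or of $\PAc(E_{\equiv})$, as
described in Par.~\ref{par:skel}. The word `number' refers to elements of the
model. Finite sums and products, powers, fractions and residues are those of the
model, and we use only facts about them which are provable in $\PA$. We put
\[
\mu_j = M_j(0)\,, \qquad \kappa_j = K_j(0) \qquad (j = 1,2)\,.
\]
By \eqref{eq:chains} and \eqref{eq:add} we have $M_j(x) = x + \mu_j$ and
$K_j(x) = x + \kappa_j$.

\PAR{Lemma}\label{cl:infl}
{\em
In a model of $\PAo(E_{\leq})$ we have $T(y,x,u,z) \geq z$ for all $y,x,u,z$.
}

\begin{proof}
Since $g(0,0,0,z) = z+1$, equation \eqref{eq:B} says that $B(z+1) = B(z)+1$. So
$B(z) \geq z$ by induction. Suppose that $T(0,0,0,z) < z$. Since $R$ is
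non-decreasing in both arguments, \eqref{eq:R} gives
\[
R(0,z) \geq R\bigl(0,T(0,0,0,z)+1\bigr) = B\bigl(R(1,z)+1\bigr) > R(1,z) \geq R(0,z)\,,
\]
which is impossible. Hence $T(y,x,u,z) \geq T(0,0,0,z) \geq z$.
\end{proof}

\PAR{Lemma}\label{cl:order}
{\em
In a model of $\PAo(E_{\leq})$ we have $\kappa_1\mu_2 \leq \kappa_2\mu_1$.
}

\begin{proof}
We iterate \eqref{eq:table} for two values of $y$ and compare the rates of growth.

For a definable sequence $a = (a_i)$ of numbers $a_i \geq 2$ put $H_0(z;a) = z$
and $H_{s+1}(z;a) = H_s(z;a)\,a_s + 1$. Since
$H_{s+1}(z;a) + 1 \leq (H_s(z;a)+1)\,a_s$, induction on $s$ gives
\begin{equation}\label{eq:H}
z\prod_{i<s} a_i \;\leq\; H_s(z;a) \;<\; (z+1)\prod_{i<s} a_i\,.
\end{equation}

We have $\mu_1 \geq 1$ by \eqref{eq:pos}. Put
\[
b_i = (i+2)\mu_1\,, \quad x_i = b_i - 1\,, \quad u_i = (i+2)\mu_2\,, \quad
e = 1+\mu_2\,, \quad \delta = \kappa_1 + \mu_1\kappa_2\,.
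\]
Then $x_{i+1} = M_1(x_i)$ and $u_{i+1} = M_2(u_i)$. For $y = 0$ and for
$y = \mu_1$ equation \eqref{eq:table} reads
\begin{align*}
T(0,x_{i+1},u_{i+1},z\,b_i+1) &= T(0,x_i,u_i,z)\,(b_i+\kappa_1) + 1\,,\\
T(\mu_1,x_{i+1},u_{i+1},z\,e\,b_i+1) &= T(\mu_1,x_i,u_i,z)\,(e\,b_i+\delta) + 1\,.
\end{align*}
We apply operations to the sequence $b = (b_i)$ termwise. By induction on $s$ we
get, for all $z$,
\begin{align}
T\bigl(0,x_s,u_s,H_s(z;b)\bigr) &= H_s\bigl(T(0,x_0,u_0,z);\,b+\kappa_1\bigr)\,,
\label{eq:run0}\\
T\bigl(\mu_1,x_s,u_s,H_s(z;e\,b)\bigr) &=
H_s\bigl(T(\mu_1,x_0,u_0,z);\,e\,b+\delta\bigr)\,.
\label{eq:run1}
\end{align}
We use \eqref{eq:run0} with $z = e^s$ and \eqref{eq:run1} with $z = 2$. By
\eqref{eq:H} the last arguments on the left satisfy
\[
H_s(e^s;b) < (e^s+1)\prod_{i<s} b_i \leq 2\prod_{i<s} (e\,b_i) \leq H_s(2;e\,b)\,.
\]
Put $C = T(\mu_1,x_0,u_0,2)+1$, which does not depend on $s$. Then
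\begin{equation}\label{eq:growth}
\prod_{i<s}(e\,b_i + e\,\kappa_1)
\leq T\bigl(0,x_s,u_s,H_s(e^s;b)\bigr)
\leq T\bigl(\mu_1,x_s,u_s,H_s(2;e\,b)\bigr)
< C\prod_{i<s}(e\,b_i+\delta)\,.
\end{equation}
The first inequality follows from \eqref{eq:run0}, \eqref{eq:H}, and
Lemma~\ref{cl:infl}. The second holds because $T$ is non-decreasing. The third
follows from \eqref{eq:run1} and \eqref{eq:H}.

Suppose that $\kappa_1\mu_2 > \kappa_2\mu_1$. Then $e\,\kappa_1 \geq \delta+1$.
With $A = e\,\mu_1+\delta$ we have $e\,b_i+\delta \leq (i+2)A$. So
\eqref{eq:growth} yields for every $s$
\[
C > \prod_{i<s}\Bigl(1+\frac{1}{e\,b_i+\delta}\Bigr)
\geq 1 + \frac{1}{A}\sum_{i<s}\frac{1}{i+2}\,.
\]
For $s = 2^{2AC}-1$ the last sum is at least $AC$, which is a contradiction.
\end{proof}

\PAR{Lemma}\label{cl:cong}
{\em
In a model of $\PAc(E_{\equiv})$ we have $\kappa_1\mu_2 = \kappa_2\mu_1$.
}

\begin{proof}
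Suppose that the integer $\Delta = \kappa_1\mu_2 - \kappa_2\mu_1$ is not zero.
Take an odd prime $p > |\Delta|$. All congruences below are modulo $p$. The map
$w \mapsto w - w^2$ on residues identifies $0$ and $1$, and so it omits a residue
$c$. Thus the map
\[
f(w) = w^2 + c
\]
on residues has no fixed point. It is not a permutation either, because
$f(1) \equiv f(-1)$.

Choose $l$ with $l\Delta \equiv c$, and numbers $y_1 \equiv l\mu_2$ and
$y_2 \equiv -l\mu_1$. Then
\[
y_1\mu_1 + y_2\mu_2 \equiv 0\,, \qquad y_1\kappa_1 + y_2\kappa_2 \equiv c\,.
\]
Put $w_i = T(y_1,y_2,i\mu_1,i\mu_2,0)$ and consider \eqref{eq:table} for
$x = i\mu_1$, $u = i\mu_2$, $z = 0$. The last argument of $T$ on the left is
$i(y_1\mu_1+y_2\mu_2) \equiv 0$. Since $T$ preserves congruences, the left side is
congruent to $w_{i+1}$. The right side is congruent to $w_i^2 + c$. Hence
$w_{i+1} \equiv f(w_i)$, and $w_i \equiv f^i(w_0)$ by induction.

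Again because $T$ preserves congruences, $w_p \equiv w_0$. So $w_0$ lies on a
cycle of $f$ whose length divides $p$. A cycle of length $1$ is a fixed point. A
cycle of length $p$ contains all residues and makes $f$ a permutation. Both have
been excluded.
\end{proof}

\PAR{Proof of the Main lemma \ref{cl:main}}\label{par:proof}
For $m = 0$ we instantiate the axiom $\forall x\,(x\cdot 0 \doteq 0)$. Let
$m \geq 1$.

{\bf (i):} $P = \PAo$. By Lemma~\ref{cl:order} and Par.~\ref{par:skel}, the
sentence
\[
K_1(0)\cdot M_2(0) \leq K_2(0)\cdot M_1(0)
\]
has a skeleton over $E_{\leq}$. Lemma~\ref{cl:solve} gives solutions which extend
the $(n,1,m)$-assignment and the $(n,m,1)$-assignment. By Lemma~\ref{cl:transfer}
the sentences
\[
\num n\cdot\num m \leq \num{nm}\cdot\num 1 \qquad\mbox{and}\qquad
\num{nm}\cdot\num 1 \leq \num n\cdot\num m
\]
are boundedly provable. We finish by instantiating the fixed theorem
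\[
\forall x\,\forall y\,\forall z\,\bigl(x\cdot y \leq z\cdot\num 1 \to
(z\cdot\num 1 \leq x\cdot y \to x\cdot y \doteq z)\bigr)\,.
\]

{\bf (ii):} $P = \PAc$. By Lemma~\ref{cl:cong} the sentence
$K_1(0)\cdot M_2(0) \doteq K_2(0)\cdot M_1(0)$ has a skeleton over $E_{\equiv}$.
The $(n,1,m)$-assignment is a solution by Lemma~\ref{cl:table}. So the sentences
$\num n\cdot\num m \doteq \num{nm}\cdot\num 1$ are boundedly provable, and a fixed
theorem removes the factor $\num 1$. \qed

\PAR{Remark}\label{par:rem}
The identity schema alone does not yield Lemmas \ref{cl:order} and \ref{cl:cong}
from our equations. In the standard model choose $\mu_1 \geq 1$, $\mu_2$,
$\kappa_1$, $\kappa_2$ arbitrarily, and let $M_j$ and $K_j$ be the corresponding
translations. Let $T(\vec y,x,u,z)$ be $0$ if $x < \mu_1$ or $u < \mu_2$. At the
remaining arguments define it by \eqref{eq:table}, by recursion on $x$ and
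independently of $z$. For $E_{\leq}$ put also $d = \mu_1-1$, $B(z) = z$,
$R(0,z) = 1$, and $R(v,z) = 0$ for $v > 0$. Then all the equations hold, as do
induction and the identity schema.

\section{Conclusion}

Kreisel's conjecture does not follow from the language of Peano arithmetic, its
theorems, and the schematic form of its axioms. It fails as soon as an inequality,
or a congruence, can be substituted into a term in one line. For numerical
instances of a fixed formula, the number of lines is then bounded exactly when the
complexity of induction is.

The conjecture for $\PAi$ remains undecided here. By Par.~\ref{par:disc}, a proof
of it would also show that $\PAi$ needs unboundedly many lines for the
inequalities $t(0) \leq t(S0)$. A refutation by our method would need further
equations which exclude functions such as those of Remark~\ref{par:rem}.

\end{document}
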